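\documentclass[11pt, oneside]{amsart}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bs}{\mathbin{\overline{*}}}

\begin{document}

\title{Counting the Alexander polynomials of knots with bounded ribbon number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R_r$ be the set of Alexander polynomials of knots that bound a ribbon disk with at most $r$ ribbon intersections. Friedl, Misev, and Zupan proved that $\R_r$ is finite, and the set has been tabulated for $r\le 4$. We prove that $|\R_r|=(\kappa r+o(r))^r$, where $\kappa$ is an explicit constant with $4.15<\kappa<4.55$. For every $r$, we also find all determinants that occur in $\R_r$ and give a large explicit subset of $\R_r$.
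\end{abstract}

\maketitle

\section{Introduction}

The \emph{ribbon number} $r(K)$ of a ribbon knot $K\subset S^3$ is the least number of ribbon intersections in a ribbon disk for $K$. Although infinitely many knots have ribbon number two, Friedl, Misev, and Zupan~\cite[Theorem~1.1]{FMZ} showed that each set
\[ \R_r=\{\Delta_K(t): r(K)\le r\} \]
is finite and computable. They listed the $3$ elements of $\R_2$ and the $10$ elements of $\R_3$, and An et al.~\cite{An} listed the $56$ elements of $\R_4$. These lists are the main source of lower bounds in the tables of ribbon numbers. For large $r$, much less is known. The coefficient bounds of~\cite[Theorem~1.3]{FMZ} leave $e^{r^2/2+o(r^2)}$ candidates for membership in $\R_r$, and counting the ribbon codes of~\cite{FMZ} gives an upper bound of the form $C^r r!$. Different codes often have the same polynomial, however, and we know of no earlier lower bound of comparable size.

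In this paper we determine $|\R_r|$ up to a subexponential factor. The answer involves the two operations of an Alexander quandle,
\[ x*y=tx+(1-t)y \qquad\text{and}\qquad x\bs y=t^{-1}x+(1-t^{-1})y. \]
A \emph{word of length $k$} is a fully parenthesized expression in these operations in which each of the variables $x_0,\dots,x_k$ occurs exactly once, with $x_0$ leftmost. Its value is a linear form $c_0x_0+\dots+c_kx_k$. Let $\W_k$ be the set of vectors $(c_0,\dots,c_k)$ obtained in this way, let $w_k=|\W_k|$, and put
\[ W(z)=\sum_{k\ge1}w_k\frac{z^k}{k!}=2z+8z^2+35z^3+\cdots. \]
This series converges for $|z|\le 1/8$.

\begin{theorem}\label{thm:main}
We have $|\R_r|=r!\,\beta^{-r}e^{o(r)}$, where
\[ \beta=\max_{0<z\le1/8} z\left[(1+W(z))\log\left(1+\frac1{W(z)}\right)-1\right]. \]
Equivalently, $|\R_r|^{1/r}/r$ converges to $\kappa=1/(e\beta)$. This constant satisfies $4.15<\kappa<4.55$.
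\end{theorem}

The upper bound comes from eliminating each generator of the Alexander module that is used at most once and counting the presentations that remain. The lower bound says that, at the exponential scale, there is no further redundancy. To prove it, we cut a random presentation open in a small number of places, obtaining a network with inputs and outputs. We show that this network can be recovered from the first few terms of its transfer matrix, expanded at $t=1$. We then close the network up, using $o(r/\log r)$ additional ribbon intersections, so that these terms can be read from the single polynomial that results, up to a negligible amount of missing information. The difficulty in the last step is that the higher terms of one entry obscure the first terms of the next, and we overcome it with an entropy argument (Lemma~\ref{lem:window}).

The same framework gives two exact statements that hold for every $r$. The first completes the bound $\det K\le(2^{r(K)}-1)^2$ of~\cite[Corollary~1.4]{FMZ}.

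\begin{theorem}\label{thm:det}
For $r\ge1$, the determinants of the knots with $r(K)\le r$ are precisely $1^2,3^2,5^2,\dots,(2^r-1)^2$.
\end{theorem}

The second responds to the request in~\cite[Section~8]{FMZ} for a formula producing elements of $\R_r$ when $r$ is large.

\begin{theorem}\label{thm:explicit}
Let $g\in\Z[t]$ have degree $n-1\ge0$ and coefficients of absolute value at most $A$, and let $f=1+(1-t)^2g$. Then $f(t)f(t^{-1})\in\R_{n+4A}$.
\end{theorem}

If $f(0)\ne0$, then this polynomial does not lie in $\R_n$, by the genus bound~\cite[Lemma~2.3]{FMZ}.

\begin{remark}
The description of ribbon disks by labeled trees is due to Howie~\cite{Howie}, and trees with words on their edges appear, for example, in~\cite{HR}. Bai~\cite{Bai} gave general formulas for the Alexander polynomial of a ribbon knot. Kishimoto, Shibuya, Tsukamoto, and Ishikawa~\cite{KSTI} computed the polynomials of simple-ribbon knots, a family which already realizes the largest value in Theorem~\ref{thm:det}. For $r\le4$, that theorem can be read from the tables in~\cite{An}. Related enumerations were carried out for ribbon $2$-knots in~\cite{Yasuda} and for symmetric ribbon disks in~\cite{Akash}.
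\end{remark}

\begin{remark}
Some of our techniques are adapted from other subjects. The table of precomputed values in the proof of Theorem~\ref{thm:explicit} follows Lupanov's method in circuit synthesis~\cite{Lupanov}, and the removal of short cycles from a random graph goes back to Erd\H{o}s~\cite{Erdos}. Lemma~\ref{lem:window} uses a pigeonhole principle for entropy, similar in spirit to the one in~\cite{Tao}.
\end{remark}

\subsection{Organization}
Section~\ref{sec:prelim} translates the problem into linear algebra, and Section~\ref{sec:explicit} proves Theorems~\ref{thm:det} and~\ref{thm:explicit}. We study the constant $\beta$ in Section~\ref{sec:const} and prove the upper bound of Theorem~\ref{thm:main} in Section~\ref{sec:upper}. Sections~\ref{sec:networks} and~\ref{sec:lower} prove the lower bound. Section~\ref{sec:questions} records what remains open.

\section{Preliminaries}\label{sec:prelim}

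We write $u=1-t$ and regard $\Z[t^{\pm1}]$ as a subring of $\Z[[u]]$. Logarithms are natural unless a base is shown. A \emph{monomial} is an element $\pm t^hu^e$ with $h\in\Z$ and $e\ge0$, and $e$ is its \emph{order}. Since $t^h\equiv1-hu \pmod{u^2}$, a monomial of order $e$ is determined by its residue modulo $u^{e+2}$. By induction on $k$, each vector in $\W_k$ satisfies
\begin{equation}\label{eq:word}
\sum_{i=0}^k c_i=1,\qquad c_0=t^{h_0},\qquad c_i=\pm t^{h_i}u^{e_i}\quad(1\le i\le k),
\end{equation}
where $|h_i|\le k$ and $1\le e_i\le k$. Up to renaming $x_1,\dots,x_k$, there are $2^kC_k\le8^k$ words of length $k$, where $C_k$ is the Catalan number.

A \emph{system} $S$ is a finite tree with a root $0$, together with an equation
\begin{equation}\label{eq:system}
x_v=c_0x_{p(v)}+c_1x_{\ell_1}+\dots+c_kx_{\ell_k},\qquad (c_0,\dots,c_k)\in\W_k,
\end{equation}
for each vertex $v\ne0$. Here $p(v)$ is the parent of $v$, the length $k=k_v\ge1$ and the coefficients depend on $v$, and $\ell_1,\dots,\ell_k$ are arbitrary vertices, not necessarily distinct. The last $k$ terms are the \emph{slots} of $v$. They are unordered, and $\ell_i$ is the \emph{label} of the slot with coefficient $c_i$. The \emph{cost} of $S$ is $\sum k_v$.

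Setting $x_0=0$ puts the equations in the form $x=Cx$ for a square matrix $C$, and we define
\[ f_S=\det(I-C)\in\Z[t^{\pm1}]. \]
At $u=0$ only the parent terms survive, so $C$ becomes nilpotent and $f_S(1)=1$.

Let $b_v$ be the number of children of $v$, and let $a_v$ be the number of slots labeled $v$. We say that $v$ is \emph{used} $a_v+b_v$ times, and that $S$ is \emph{reduced} if every vertex other than the root is used at least twice. The next lemma is a linear version of simplifications in~\cite[Section~5]{FMZ}.

\begin{lemma}\label{lem:reduce}
Let $v\ne0$ be a vertex of a system $S$.
\begin{enumerate}[(a)]
\item If $v$ is not used, then deleting $v$ does not change $f_S$.
\item If $v$ is used once, in the equation of a vertex $w\ne v$, then substituting for $x_v$ and deleting $v$ gives a system with the same cost and the same polynomial.
\item If $v$ is used once, in one of its own slots, and this slot has coefficient $c$, then deleting $v$ divides $f_S$ by $1-c$.
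\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (c), the vertex $v$ is a leaf, and its column in $I-C$ vanishes off the diagonal. In (b), replacing a variable of a word by a word in new variables produces a word, and the lengths add. If $v=p(w)$, then $p(v)$ becomes the parent of $w$. Otherwise $v$ is a leaf. The diagonal entry of $I-C$ at $v$ is $1$, and the substitution is Gaussian elimination with this pivot.
\end{proof}

By reversing (b), we can expand any system into one with the same cost and polynomial in which all words have length one.

\begin{proposition}\label{prop:systems}
$\R_r=\{f_S(t)f_S(t^{-1}) : S \text{ is a system of cost at most } r\}$.
\end{proposition}

\begin{proof}
It suffices to consider words of length one. Each ribbon intersection of a disk has two preimages, a properly embedded arc and an interior arc. The properly embedded arcs cut the disk into regions, which are the vertices of a tree with one edge for each intersection. Choose a root, and label each edge by the region containing the corresponding interior arc.

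After the disk is pushed into $B^4$, its group has a generator $x_v$ for each vertex and a relation $x_v=x_\ell^{\epsilon}x_{p(v)}x_\ell^{-\epsilon}$ for each edge. Here $\ell$ is the label, and $\epsilon=\pm1$ records the direction in which one sheet passes through the other~\cite{Howie}. All trees, labels, and signs occur: take disjoint disks for the vertices, and for each edge attach a band that passes once, in the required direction, through the disk of its label.

Fox calculus converts the relation into $x_v=x_{p(v)}*x_\ell$ or $x_v=x_{p(v)}\bs x_\ell$. Hence the Alexander polynomial of the disk is $f_S$ for the resulting system $S$. By~\cite[Lemma~3.1]{FMZ}, if a ribbon disk has Alexander polynomial $f(t)$, then its boundary has Alexander polynomial $f(t)f(t^{-1})$.
\end{proof}

Passing from $f(t)$ to $f(t)f(t^{-1})$ loses very little.

\begin{lemma}\label{lem:divisors}
The number of polynomials $f_S$, with $S$ of cost at most $r$, that give any one element of $\R_r$ is at most $e^{o(r)}$, uniformly over $\R_r$.
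\end{lemma}

\begin{proof}
For nonzero $p\in\Z[t^{\pm1}]$, let $\|p\|$ be the span of $p$ plus the logarithm of its Mahler measure. This quantity is additive under multiplication and is at least $\log2$ on nonunits. The coefficients of $p$ are bounded by $2^{\operatorname{span}p}$ times its Mahler measure. So for each $T$ there is a finite number $n_T$ of polynomials with $\|p\|\le T$, up to units.

Expanding $S$ into words of length one shows that the exponents of $f_S$ lie in $[-r,r]$ and that $|f_S|\le4^r$ on the unit circle. Thus $\|\Delta\|\le7r$ for $\Delta\in\R_r$. It follows that $\Delta$ has at most $11r$ irreducible factors, of which at most $7r/T$ satisfy $\|p\|>T$. So $\Delta$ has at most $(11r+1)^{n_T}2^{7r/T}$ divisors up to units. Each accounts for at most $2r+1$ polynomials $f_S$, because $f_S(1)=1$. Since $T$ is arbitrary, the lemma follows.
\end{proof}

\section{Explicit elements of $\R_r$}\label{sec:explicit}

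\begin{proof}[Proof of Theorem~\ref{thm:det}]
The determinant of a ribbon knot is an odd square, and it is at most $(2^{r(K)}-1)^2$ by~\cite[Corollary~1.4]{FMZ}. Conversely, consider a system of cost $r$ with $x_1=x_0*x_r$ in which, for each $2\le i\le r$, either $x_i=x_0*x_{i-1}$ or $x_i=x_1*x_{i-1}$. At $t=-1$, these two choices read $x_i=2x_{i-1}$ and $x_i=2x_{i-1}-x_1$. By induction, they can be made so that $x_r=ax_1$ for any prescribed integer $1\le a\le2^{r-1}$. Eliminating $x_2,\dots,x_r$ gives $f_S(-1)=1-2a$, and Proposition~\ref{prop:systems} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Since $x_0=0$, we have
\[ (x\bs x_0)*y=x+uy \qquad\text{and}\qquad (x\bs y)*x_0=x-uy. \]
Let $v$ be a child of the root. Using these words, we build two chains descending from the root, of total cost $4A$, so that for each integer $|a|\le A$ there is a vertex whose variable $y_a$ equals $aux_v$. Write $-g=\sum_{i<n}a_it^i$, and give $v$ the equation
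\[ x_v=(\cdots((x_0*y_{a_{n-1}})*y_{a_{n-2}})\cdots)*y_{a_0}. \]
This has length $n$, and its right side equals $-u^2gx_v$. Eliminating the chains gives $f_S=1+u^2g$.
\end{proof}

\section{The growth constant}\label{sec:const}

Clearly $w_1=2$. The eight words of length two, taken up to renaming, give eight different sets $\{c_1,c_2\}$, each with $c_1\ne c_2$. So $w_2=16$. The following table records the multisets $\{c_1,c_2,c_3\}$ given by the $40$ words of length three, sorted by the orders of their entries.
\begin{center}
\begin{tabular}{lcccc}
\hline
orders & $1,1,1$ & $1,1,2$ & $1,2,2$ & $1,2,3$\\
\hline
words & 8 & 16 & 8 & 8\\
distinct multisets & 8 & 14 & 8 & 8\\
those with two equal entries & 2 & 4 & 0 & 0\\
\hline
\end{tabular}
\end{center}
The two multisets that occur twice are $\pm\{u,-t^{-1}u,t^{-1}u^2\}$. Thus $w_3=32\cdot6+6\cdot3=210$. In general $w_k/k!\le2^kC_k$, so $W$ converges uniformly on $[0,1/8]$, with an explicit bound on its tail. In particular, $\beta$ can be computed to any accuracy.

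Let $\phi(s)=e^s-1-s$ and $\psi(w)=(1+w)\log(1+1/w)-1$. To each $w>0$ we associate the numbers
\begin{equation}\label{eq:param}
s=\log(1+1/w),\qquad \xi=w\phi(s),\qquad \eta=\psi(w).
\end{equation}
Direct calculation gives
\begin{equation}\label{eq:ident}
\xi+\eta=s,\qquad w\phi'(s)=1,\qquad \psi'(w)=-\phi(s).
\end{equation}
Hence $\psi$ is decreasing, and it is positive because it tends to $0$ at infinity. Let $W_L$ be the truncation of $W$ in degree $L$, and put $h_L(z)=z\psi(W_L(z))$.

\begin{lemma}\label{lem:const}
For $L\ge3$, the function $h_L$ attains its maximum $\beta_L$ on $(0,\infty)$ at a point $z_L<1/8$. With $w=W_L(z_L)$ in~\eqref{eq:param}, we have
\[ z_LW_L'(z_L)/W_L(z_L)=\eta/\xi. \]
Moreover, $\beta_L\to\beta$ as $L\to\infty$, and $0.0809<\beta<0.0885$.
\end{lemma}

\begin{proof}
With $w=W_L(z)$, the identities~\eqref{eq:ident} give
\[ \frac{d\log h_L}{d\log z}=1-\frac{zW_L'(z)}{W_L(z)}\cdot\frac{\xi}{\eta}
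\qquad\text{and}\qquad 1+\frac{\eta}{\xi}=\frac{s\phi'(s)}{\phi(s)}. \]
As $z$ or $L$ increases, $zW_L'/W_L$ increases and $s$ decreases. Then $s\phi'(s)/\phi(s)$ decreases, since $\phi$ has nonnegative Taylor coefficients, and so $\xi/\eta$ increases. The logarithmic derivative is therefore decreasing in both $z$ and $L$. It tends to $1$ as $z\to0$. For $L=3$, it equals $0.0145\ldots$ at $z=0.11$ and $-0.046\ldots$ at $z=0.12$. Hence $h_L$ has a unique critical point $z_L<0.12$, which is its maximum and satisfies the stated equation.

On $[0,1/8]$, the continuous functions $h_L$, extended by $0$ at $0$, decrease to the continuous function $z\psi(W(z))$. Dini's theorem gives $\beta_L\to\beta$.

Finally, $h_3(0.11)=0.08830\ldots$, so $\beta\le\beta_3\le h_3(0.11)(12/11)^{0.015}<0.0885$. In the other direction, $W(0.08)\le\sum_{k\ge1}C_k(0.16)^k=1/4$, so $\beta\ge0.08\,\psi(1/4)>0.0809$.
\end{proof}

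These bounds on $\beta$ give $4.15<\kappa<4.55$.

\section{The upper bound}\label{sec:upper}

A \emph{skeleton} is a system whose labels have been forgotten. A skeleton or system is \emph{plane} if the children and the slots of each vertex have been ordered. A skeleton with automorphism group $G$ has exactly $|G|^{-1}\prod_v b_v!\,k_v!$ plane versions, where $k_0=0$.

\begin{proposition}\label{prop:count}
The number $N(r)$ of isomorphism classes of reduced systems of cost $r$ is at most $r!\,\beta^{-r}e^{o(r)}$.
\end{proposition}

\begin{proof}
Choose $z$ attaining the maximum that defines $\beta$, and take $w=W(z)$ in~\eqref{eq:param}. Then $z\eta=\beta$. Put
\[ E_b=\sum_{a\ge0,\ a+b\ge2}\frac{\eta^a}{a!},\qquad\text{so that}\qquad \sum_{b\ge0}E_b\frac{X^b}{b!}=\phi(X+\eta). \]
For a skeleton $\Sigma$ with automorphism group $G_\Sigma$, let $E(\Sigma)=\prod_{v\ne0}E_{b_v}$. We first claim that
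\begin{equation}\label{eq:skeleta}
\sum_\Sigma \frac{z^{\operatorname{cost}(\Sigma)}E(\Sigma)}{|G_\Sigma|}\le e^{\xi}.
\end{equation}
Passing to plane skeletons and decomposing at the root shows that the sum is $\lim_i e^{T_i}$, where $T_0=0$ and $T_{i+1}=W(z)\phi(T_i+\eta)$. Here $T_i$ is the total weight of the branches with at most $i$ levels that can hang from the root. Since $W(z)\phi(\xi+\eta)=\xi$, induction gives $T_i\le\xi$, which proves the claim.

Now fix $\Sigma$ of cost $r$. It has $r$ slots and at most $r+1$ vertices. Every vertex other than the root has a slot, so an automorphism is determined by its action on slots. By Burnside's lemma, the number of classes of reduced systems with skeleton $\Sigma$ is $|G_\Sigma|^{-1}$ times the number of pairs $(g,\lambda)$, where $g\in G_\Sigma$ and $\lambda$ is a $g$-equivariant labeling of the slots that makes $\Sigma$ reduced. Such a labeling is determined by its value on one slot from each cycle of $g$. Let $j=\lceil r/\sqrt{\log r}\,\rceil$.

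If $g$ moves more than $j$ slots, then it has at most $r-j/2$ cycles. Choosing a plane tree, the lengths, and the words shows that there are at most $4^r2^r8^r$ skeletons of cost $r$. So all such pairs together contribute at most $64^r(r+1)^{r-j/2}$ to $N(r)$. This is less than $r!$ for large $r$.

For each remaining pair, $g$ is supported in a set $J$ of exactly $j$ slots. There are $\binom rj$ choices for $J$. Given $J$, the number of choices for $g$ and $\lambda|_J$ is at most
\[ \sum_{g\in\operatorname{Sym}(J)}(r+1)^{\#\text{cycles of }g}=(r+1)(r+2)\cdots(r+j)\le(3r)^j. \]
Suppose that $\lambda$ sends $a'_v$ of the other slots to $v$. Then $a'_v+b_v\ge2$ for all $v\ne0$, with at most $j$ exceptions. The number of labelings of these slots with given $(a'_v)$ is $(r-j)!\,\eta^{j-r}\prod_v\eta^{a'_v}/a'_v!$. Summing over $(a'_v)$ and using $E_b\ge E_0$, we find at most
\[ (r-j)!\,\eta^{j-r}\,e^{\eta}E(\Sigma)\left(\frac{e^\eta}{E_0}\right)^j\sum_{i\le j}\binom ri \]
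possibilities. As $j=o(r)$, we have $(r-j)!\,(3r)^j=r!\,e^{o(r)}$. The number of remaining pairs is therefore at most $r!\,\eta^{-r}E(\Sigma)e^{o(r)}$, uniformly in $\Sigma$. Divide by $|G_\Sigma|$, sum over $\Sigma$, and apply~\eqref{eq:skeleta}.
\end{proof}

\begin{proposition}\label{prop:upper}
$|\R_r|\le r!\,\beta^{-r}e^{o(r)}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:reduce} repeatedly to a system $S$ of cost at most $r$. This writes $f_S$ as the polynomial of a reduced system of some cost $n$, times factors $1-c$ that come from deleted equations of total length $i\le r-n$. By~\eqref{eq:word}, an equation of length $k$ allows at most $2k(2k+1)\le6^k$ values of $c$. So the product of these factors has at most $12^i$ possible values, and
\[ |\R_r|\le\sum_{n+i\le r}12^iN(n). \]
Since $n!\le r!/i!$ and $\beta<1$, the result follows from Proposition~\ref{prop:count}.
\end{proof}

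\section{Networks and their transfer matrices}\label{sec:networks}

Fix $L\ge3$. In this section and the next, implied constants may depend on $L$.

A \emph{network with $m$ terminals} consists of a finite set of \emph{nodes}, \emph{inputs} $y_1,\dots,y_m$, a list $o_1,\dots,o_m$ of nodes called \emph{outputs}, and an equation~\eqref{eq:system} for each node. Outputs may be repeated. Nodes and inputs are both called \emph{points}, and parents and labels may be any points. We require that following parents from any point $v$ leads to an input, denoted $\rho(v)$. Cost is defined as before, and isomorphisms must preserve the numbering of the inputs and outputs.

For each term in the equation of $v$, draw an arc from $v$ to the corresponding point, weighted by the coefficient. There are \emph{parent arcs}, of order $0$, and \emph{label arcs}, of positive order. Walks and paths are directed unless we say otherwise. The weight of a walk is the product of the weights of its arcs, and its order is the order of this monomial.

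Treating the inputs as free variables, the equations have a unique solution over $\Z[[u]]$:
\[ x_v=\sum_jG_{vj}y_j, \]
where $G_{vj}$ is the total weight of the walks from $v$ to $y_j$. Constant vectors are solutions by~\eqref{eq:word}, so $\sum_jG_{vj}=1$. We call $(G_{o_ij})$ the \emph{transfer matrix}.

Let $D\ge1$ and $d=D+2L+2$. A network is \emph{$D$-good} if
\begin{enumerate}[(G1)]
\item all its words have length at most $L$;
\item every cycle in the underlying undirected multigraph contains more than $4d$ label arcs; and
\item for each node $v$, there are two paths of order at most $D$ from outputs to $v$ that have only the point $v$ in common.
\end{enumerate}
If $v$ is an output, both paths in (G3) may be trivial.

\subsection{Reconstruction}

\begin{proposition}\label{prop:recon}
A $D$-good network is determined up to isomorphism by its transfer matrix modulo $u^d$.
\end{proposition}

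\begin{proof}
Call a walk \emph{short} if its order is less than $d$. By (G2), the union of four short walks is a forest. In particular, short walks are paths, and there is at most one from any point to any other. So $G_{vj}$ is congruent modulo $u^d$ to the weight of the short path from $v$ to $y_j$, or to $0$ if there is none. The given data therefore tell us the endpoints and exact weights of all paths of order at most $d-2=D+2L$ from outputs to inputs.

Suppose that $P$ and $P'$ are short paths from $a$ and $a'$ to a common endpoint. They \emph{merge} at the first point $v$ of $P$ that lies on $P'$. Their initial segments up to $v$ form an undirected path from $a$ to $a'$, whose arcs point forward before $v$ and backward after $v$. Since paths in a forest are unique, we obtain the following.
\begin{itemize}
\item[(M)] Any other pair of short paths from $a$ and $a'$ to a common endpoint also merges at $v$ and has the same initial segments.
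\end{itemize}
Define the \emph{signature} $\sigma(v)$ of a point $v$ to be the sum of $\operatorname{weight}(P)\,y_j$ over all paths $P$ of order at most $2L$ from $v$ to an input $y_j$. Its coefficients sum to $1$ modulo $u^2$, and its unique term of order $0$ identifies $\rho(v)$. The signatures of the inputs and outputs are known.

\emph{Step 1: The set of all signatures.} Take outputs $o$ and $o'$ from which some input is reached by paths of order at most $D$. Let $v$ be the point where these paths merge. Let $\mu$ be the weight of the segment from $o$ to $v$, and let $e\le D$ be its order. We know the set $Y$ of inputs that are reached from both $o$ and $o'$ by paths of order at most $D+2L$.

By (M), the short paths from $o$ to $Y$ all pass through $v$. Conversely, every input occurring in $\sigma(v)$ lies in $Y$. Thus $e$ is the least order of a path from $o$ to $Y$, and the paths from $o$ to $Y$ of order at most $e+2L$ give exactly the terms of $\mu\sigma(v)$. The coefficients of this form sum to $\mu$ modulo $u^{e+2}$. This determines $\mu$, and hence $\sigma(v)$.

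Every node $v$ arises from some such pair of outputs: extend the two paths in (G3) along parent arcs to $\rho(v)$. So we know the set of all signatures.

\emph{Step 2: A test for lying on a path.} Let $R$ be a path of order at most $L$ from a point $v$ to an input $y_j$, and let $w$ be a point with $\rho(w)=y_j$. We claim that $w$ lies on $R$ if and only if every input reached from $w$ by a path of order at most $L$ occurs in $\sigma(v)$. This condition can be checked from $\sigma(v)$ and $\sigma(w)$.

Necessity is clear, and so is sufficiency when $w=y_j$. Suppose that $w$ is a node satisfying the condition. Let $Z$ be the path of parent arcs from $w$ to $y_j$. Let $P$ leave $w$ along a label arc and then follow parent arcs to an input. By (G1), $P$ has order at most $L$, so there is a short path $Q$ from $v$ to the endpoint of $P$. By (M), the pairs $(Z,R)$ and $(P,Q)$ have the same initial segments. Since $Z$ and $P$ start with different arcs, the merging point is $w$. Hence $w$ lies on $R$.

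\emph{Step 3: The equations.} Apply the test to the path of parent arcs from $v$. It recognizes $v$ and its ancestors from their signatures. Two points with the same signature would each lie on the path of parent arcs from the other, so distinct points have distinct signatures. We may now identify points with their signatures, and we know the parent of each node $v$. The coefficient $c_0$ is the ratio of the order $0$ terms of $\sigma(v)$ and $\sigma(p(v))$.

The difference $\sigma(v)-c_0\sigma(p(v))$ consists of the terms of $\sigma(v)$ whose paths begin with a label arc, and every label arc leaving $v$ contributes to it. Choose a term $\mu y_j$ of least order. By minimality, its path $R$ is a label arc $v\to\ell$ followed by parent arcs, so it has order at most $L$. Uniqueness of short paths gives $y_j\ne\rho(v)$. Thus the points $w$ on $R$ with $\rho(w)=y_j$ are $\ell$ and its ancestors, and the test identifies $\ell$.

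The weight of the arc is $\mu$ divided by the coefficient of $y_j$ in $\sigma(\ell)$. We can now use $\sigma(\ell)$ to remove all terms whose paths begin with this arc. Repeating the argument recovers every slot of $v$.
\end{proof}

\subsection{A large family of good networks}

\begin{proposition}\label{prop:many}
For large $r$, there are an integer $D=O(\log\log r)$, a power of two $m=O(r/\log^4r)$, and a family $\N$ of pairwise nonisomorphic $D$-good networks of cost $r$ with $m$ terminals, such that $|\N|\ge r!\,\beta_L^{-r}r^{-4}$.
\end{proposition}

\begin{proof}
Put $D_0=\lceil5\log_2\log r\rceil$ and $D=L(D_0+1)$. Let $m$ be the least power of two that is at least $3r/\log^4r$.

\emph{Step 1: Many reduced systems.} Take $z=z_L$ and $w=W_L(z)$ in~\eqref{eq:param}, so that $z\eta=\beta_L$. For integers $1\le k\le L$ and $a,b\ge0$ with $a+b\ge2$, let
\[ \pi(k,b,a)=\frac{w_kz^k}{k!}\cdot\frac{\xi^{b-1}\eta^a}{b!\,a!}. \]
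The total mass is $w\phi(s)/\xi=1$. The means of $b$ and $a$ are $\xi\phi'(s)/\phi(s)=1$ and $\eta\phi'(s)/\phi(s)=\eta/\xi$. By Lemma~\ref{lem:const}, the mean of $k$ is also $\eta/\xi$.

Draw $n=\lfloor r\xi/\eta\rfloor$ independent triples $(k_v,b_v,a_v)$ from $\pi$. The differences of points in the support of $\pi$ generate $\Z^3$, and all moments are finite. For such a distribution, the local limit theorem~\cite[Section~22]{BR} says that the sum takes any given value within a bounded distance of its mean with probability $\Theta(n^{-3/2})$. We apply this to the value $(r,n-1,r)$. The probability that some $a_v$ or $b_v$ exceeds $\log r$ is $e^{-\Omega(\log r\log\log r)}$, which is negligible in comparison.

When $\sum b_v=n-1$, exactly one of the $n$ cyclic shifts of $(b_v)$ lists the numbers of children of a plane tree in depth-first order, by the cycle lemma~\cite{DM}. So with probability at least $r^{-3}$, our sequence describes a plane tree, has $\sum k_v=\sum a_v=r$, and has all $a_v,b_v\le\log r$. Attach the top of this tree to a new root $0$, which will not be used as a label.

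Each such sequence is realized by $r!\prod_v w_{k_v}/a_v!$ plane systems, all reduced. Give each plane system the weight $\prod_v1/(b_v!\,k_v!)$. The systems realizing the sequence then have total weight
\[ r!\,\xi\,\beta_L^{-r}\prod_v\pi(k_v,b_v,a_v). \]
Summing over sequences, we obtain total weight at least $r!\,\xi\beta_L^{-r}r^{-3}$. The plane systems in any one isomorphism class have total weight at most $1$.

\emph{Step 2: Few short cycles.} Fix the sequence and the plane skeleton, and mark the arc to the root. Repeatedly choose a vertex, as far from the root as possible, whose remaining subtree has at least $\log^4r$ vertices. Mark its parent arc and set that subtree aside. This marks at most $1+r/\log^4r$ arcs in all and divides the non-root vertices into \emph{pieces}, each with at most $1+\log^5r$ vertices.

Give each vertex $a_v$ \emph{ports}. A uniformly random bijection from slots to ports induces a uniformly random labeling with the prescribed $a_v$. Each piece has at most $M=\log^7r$ slots and ports altogether. Let $\Gamma$ be the multigraph whose vertices are the pieces and whose edges are the label arcs.

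There are at most $(2rM)^i$ ways to choose $i$ slot--port pairs that would form a cycle of length $i$ in $\Gamma$. For $i\le4d$, each choice occurs with probability at most $(2/r)^i$. So the expected number of cycles of length at most $4d$ is at most
\[ \sum_{i\le4d}(4M)^i=e^{O((\log\log r)^2)}. \]
For large $r$, at least half of the labelings have at most $\sqrt r$ such cycles. By Step~1, the systems with these labelings represent at least $r!\,\beta_L^{-r}r^{-4}$ isomorphism classes. Choose one such system from each class, and mark one label arc in each of its cycles of length at most $4d$ in $\Gamma$.

\emph{Step 3: Cutting.} Replace the root by an input $y_1$, and let $o_1$ be any node. Redirect each other marked arc $v\to w$ to a new input $y_j$, and set $o_j=w$. The result is a network satisfying (G1). Each input meets only one arc and so lies on no undirected cycle. Any undirected cycle contains a label arc, and its label arcs form a closed trail of unmarked edges in $\Gamma$. This proves (G2).

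Every node that is not an output still has at least two incoming arcs. Suppose that a node $w$ cannot be reached from an output by a walk with at most $D_0$ arcs. Then at least $2^{D_0}\ge\log^5r$ walks with exactly $D_0$ arcs end at $w$. They are short, so their initial nodes are distinct.

Select each node independently with probability $1/\log^4r$. The probability that none of these initial nodes is selected is at most $1/r$. Declare the selected nodes to be outputs, along with each $w$ for which this failure occurs. For some selection, we have added at most $1+r/\log^4r$ outputs, and now every node is reached from an output by a walk with at most $D_0$ arcs.

If $v$ is not an output, choose two arcs entering $v$ and precede each by such a walk. This gives two paths of order at most $D$ from outputs to $v$, with different last arcs. They meet only at $v$, by uniqueness of short paths. Thus (G3) holds.

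Finally, repeat outputs and add isolated inputs until there are exactly $m$ of each. The original system is recovered by identifying $y_1$ with the root and redirecting each arc into $y_j$, for $j\ge2$, to $o_j$. Hence the networks we have constructed are pairwise nonisomorphic.
\end{proof}

\section{The lower bound}\label{sec:lower}

It remains to store a transfer matrix in one polynomial. We will separate the rows by powers of $2$ and the columns by powers of $u$. The powers of $u$ are chosen at places where the series built so far is nearly predictable from its earlier coefficients. Write $H$ for Shannon entropy and $[F]_n$ for the residue of $F$ modulo $u^n$.

\begin{lemma}\label{lem:window}
Let $X$ be a random variable with finitely many values, and let $F_0,g_1,\dots,g_m\in\Z[[u]]$ be functions of $X$. Let $N,d\ge1$ be integers and let $\theta>0$. There are integers
\[ N<n_1<\dots<n_m\le N+d\,(m+H(X)/\theta), \]
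not depending on the value of $X$, such that $F=F_0+\sum_ju^{n_j}g_j$ satisfies
\[ H\big([g_1]_d,\dots,[g_m]_d\mid F\big)\le m\theta. \]
\end{lemma}

\begin{proof}
Start with $F=F_0$, and visit the positions $n=N+1,\,N+1+d,\,N+1+2d,\dots$ in turn. If $H([F]_{n+d}\mid[F]_n)>\theta$, skip $n$. Otherwise, let $n$ be the next $n_j$ and add $u^{n_j}g_j$ to $F$. Stop after $m$ additions.

Nothing done after the visit to $n$ changes $[F]_{n+d}$. By the chain rule, each skipped position contributes more than $\theta$ to the entropy of the current series at every later stage. That entropy is at most $H(X)$. So at most $H(X)/\theta$ positions are skipped, the process stops, and $n_m$ is bounded as claimed.

Let $F$ be the final series and $F'$ the series just before the $j$th addition. Then $F-F'\equiv u^{n_j}g_j\pmod{u^{n_j+d}}$. So $F$ determines $[F']_{n_j}$, while $F$ and $[F']_{n_j+d}$ together determine $[g_j]_d$. It follows that
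\[ H([g_j]_d\mid F)\le H\big([F']_{n_j+d}\mid[F']_{n_j}\big)\le\theta. \]
Summing over $j$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:close}
For large $r$, the systems of cost at most $r+O(r\log\log r/\log^2r)$ have at least $r!\,\beta_L^{-r}e^{-O(r/\log r)}$ distinct polynomials $f_S$.
\end{proposition}

\begin{proof}
Take $D$, $m$, and $\N$ from Proposition~\ref{prop:many}. After discarding networks if necessary, we may assume that $|\N|\le r^{2r}$. Let $X$ be a uniformly random element of $\N$. Let $f_0=\det(I-C)$, where $C$ is the matrix of coefficients between the nodes of $X$. This is a unit of $\Z[[u]]$.

Modulo $u^d$, each entry of the transfer matrix is $0$ or the weight $\pm t^hu^e$ of a path. A path visits each node at most once, so $|h|\le r$ by~\eqref{eq:word}. The coefficients of $1,u,\dots,u^{d-1}$ in each entry are therefore at most $(r+d)^d$ in absolute value. Put
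\[ B=\lceil d\log_2(r+d)\rceil+2 \qquad\text{and}\qquad g_j=\sum_{i=1}^m2^{B(i-1)}G_{o_ij}. \]
Reading the coefficients in base $2^B$, with digits of absolute value less than $2^{B-1}$, recovers the $j$th column modulo $u^d$ from $[g_j]_d$. By Proposition~\ref{prop:recon}, the residues $[g_1]_d,\dots,[g_m]_d$ determine $X$.

We now enlarge $X$ to a system. Add a root $0$, and note that
\[ ((x_0*x)\bs x_0)*y=ux+uy. \]
So at cost $3$, we may add a child of the root whose variable is $ux+uy$, for any two variables $x$ and $y$. In particular, we can form $ux$ and $2ux$. All new vertices will be of this kind.

First we construct a vertex $q$ with
\begin{equation}\label{eq:q}
x_q=u^N\sum_{i=1}^m2^{B(i-1)}x_{o_i}
\end{equation}
for some $N\ge d$ that depends only on $B$ and $m$. We do this by combining consecutive blocks of outputs in pairs, starting with blocks of size one. Suppose that $x$ and $y$ are the sums of this form for two adjacent blocks of size $2^a$, with a common power of $u$. Put $b=2^aB$. Using $2b+1$ vertices, we form $u^bx$, then $(2u)^by$, and then $u^{b+1}(x+2^by)$, which is the sum for the combined block. Each of the $\log_2m$ rounds uses $O(Bm)$ vertices. The first round already gives $N\ge B\ge d$.

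Apply Lemma~\ref{lem:window} to $f_0$ and $-f_0g_1,\dots,-f_0g_m$, with $\theta=\log^3r$, to obtain $n_1,\dots,n_m$. Add a chain of vertices with variables $ux_q,u^2x_q,\dots,u^{n_m-N}x_q$. Identify each input $y_j$ with the vertex whose variable is $u^{n_j-N}x_q$. Following parents from any vertex now leads to the root, so we have a system $S$. Since $H(X)\le2r\log r$, its cost is
\[ r+O\left(Bm\log m+dm+\frac{d\,r\log r}{\theta}\right)=r+O\left(\frac{r\log\log r}{\log^2r}\right). \]

To compute $f_S$, delete the row and column of $q$ from the matrix of $S$. What remains is block triangular when we list the chain first, then the nodes of $X$, and then the other vertices used for~\eqref{eq:q}. Its determinant is $f_0$. Taking the Schur complement gives
\[ f_S=f_0\Big(1-\sum_{j=1}^mu^{n_j}g_j\Big). \]
This is the series $F$ of Lemma~\ref{lem:window}.

Since $n_1>d$, the polynomial $f_S$ determines $[f_0]_d$. Together with the residues $[f_0g_j]_d$, it determines every $[g_j]_d$, and hence $X$. Thus $H(X\mid f_S)\le m\theta=O(r/\log r)$, and
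\[ H(f_S)\ge\log|\N|-O(r/\log r). \]
The number of values taken by $f_S$ is at least $e^{H(f_S)}$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}, and the numerical bounds follow from Lemma~\ref{lem:const}. For the lower bound, fix $L$ and apply Proposition~\ref{prop:close} with $r'=r-\lceil r/\log^{3/2}r\rceil$ in place of $r$. For large $r$, the resulting systems have cost at most $r$. Also $r'!=r!\,e^{-o(r)}$. Proposition~\ref{prop:systems} and Lemma~\ref{lem:divisors} now give
\[ |\R_r|\ge r!\,\beta_L^{-r}e^{-o(r)}. \]
Letting $L\to\infty$ shows that $(|\R_r|/r!)^{1/r}\to1/\beta$. Stirling's formula gives the statement about $\kappa$.
\end{proof}

\section{Questions and conjectures}\label{sec:questions}

Theorem~\ref{thm:main} determines the size of $\R_r$ only up to a factor $e^{o(r)}$, and it does not give a test for membership. By Proposition~\ref{prop:systems}, a system is a short certificate that a polynomial belongs to $\R_r$, but we do not know how hard it is to find one.

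\begin{question}
Can membership in $\R_r$ be decided in time polynomial in $r$ and the length of the input polynomial?
\end{question}

The error term $e^{o(r)}$ also leaves the ratios of consecutive terms undetermined.

\begin{conjecture}
$|\R_{r+1}|/|\R_r|\sim e\kappa r$.
\end{conjecture}

Finally, the constant $\kappa$ is defined through the numbers $w_k$, which we can compute one at a time but have not found in closed form.

\begin{question}
Is there a closed formula or a simple functional equation for $W(z)$?
\end{question}

\end{document}
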